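\documentclass[11pt]{article}
\usepackage{amsmath,fullpage,amssymb,amsthm,hyperref,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathcal P}
\renewcommand{\S}{\mathfrak S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\des{des}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\CT{CT}
\newcommand{\qbin}[2]{\begin{bmatrix}{#1}\\ {#2}\end{bmatrix}_q}

\title{Counting tuples of lattice paths by crossings and major index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Elizalde enumerated pairs of lattice paths by crossings, major index and descents, and asked for an extension to $k$ paths. For every $k$, we give a constant term formula for the $k$-tuples joining given starting points to given ending points in any order. It records the total number of crossings and the coordinates of the valleys, and it contains the formulas for pairs and Krattenthaler's determinants. We also show that the sum over the ways of matching the endpoints is unavoidable. For $k\ge3$, a linear combination of the counts for the individual matchings has a D-finite generating function if and only if its coefficients depend only on the sign of the matching.
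\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Background}

Families of lattice paths that do not cross are counted by the determinant of Lindstr\"om~\cite{Lin} and Gessel and Viennot~\cite{GV}. Krattenthaler refined this determinant by the major index~\cite{Krat-maj} and by the number of turns~\cite{Krat-turns}. For two paths, Elizalde~\cite{E1} allowed any number of crossings. He showed that the pairs with at least $r$ crossings are enumerated, with respect to the major index, by a power of $q$ times two $q$-binomial coefficients. In~\cite{E2} he added the number of descents. The extension to $k$-tuples, counted by their total number of crossings, is posed as an open problem in~\cite[Sec.~7]{E1}, both with and without the major index.

The problem has two versions, because one may or may not prescribe which starting point is joined to which ending point. For two paths the versions are equivalent, since the parity of the number of crossings determines the matching. We settle both for all $k$.

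When the matching is free, we obtain a formula that keeps track of crossings, descents and major index, and more generally of the rows and columns that contain the valleys. It also counts tuples with a common starting point or a common ending point, where there is no matching to prescribe. When the matching is prescribed and $k\ge3$, we prove that the generating function is never D-finite, even if the valleys are ignored. In particular, the answer is not a multiple sum of products of binomial coefficients.

Our proofs are not bijective, and they borrow ideas from other areas. A sum over permutations with one factor for each inversion is the usual outcome of the Bethe ansatz, as in the work of Tracy and Widom~\cite{TW} and of Borodin, Corwin, Petrov and Sasamoto~\cite{BCPS}. We reduce a meeting of many paths to meetings of two by a quadratic commutation relation, as Povolotsky~\cite{Pov} does for particle systems. Vertex models with many paths on each edge appear, for example, in~\cite{BW}. When all paths have the same length and valleys carry no weight, our formula amounts to an iterated Pieri rule for Hall--Littlewood polynomials~\cite[Ch.~III]{Mac}, and we do not regard that case as new. A related description of $q$-Whittaker polynomials by intersections of paths is given by Bhattacharya, Ratheesh and Viswanath~\cite{BRV}, following Wheeler. The negative result adapts the analytic continuation method for walks in a quadrant~\cite{FIM,FR} to a kernel equation with noncommuting coefficients.

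\subsection{Basic definitions}\label{sec:basic}

Paths have steps $N=(0,1)$ and $E=(1,0)$, and $\P_{A\to B}$ is the set of paths from $A$ to $B$. A {\em valley} is a vertex where a path turns from $E$ to $N$. The number of valleys of $P$ is $\des(P)$, and the sum of their positions is $\maj(P)$, where the first vertex has position $0$. Given indeterminates $\alpha_c,\beta_d$ for $c,d\in\Z$, let
$$w(P)=\prod_{(c,d)\text{ valley of }P}\alpha_c\beta_d.$$
For a tuple of paths, $w$ is multiplied over the paths, while $\des$ and $\maj$ are added.

We write $(x,y)\le(x',y')$ if $x\le x'$ and $y\le y'$, and $(x,y)\prec(x',y')$ if $x<x'$ and $y>y'$. The notation $A\preceq A'$ means that $A\prec A'$ or $A=A'$. Throughout the paper, $A_i=(x_i,y_i)$ and $B_i=(u_i,v_i)$ are points with
$$A_1\preceq\dots\preceq A_k,\qquad B_1\preceq\dots\preceq B_k.$$
A {\em family} from $\bA=(A_1,\dots,A_k)$ to $\bB=(B_1,\dots,B_k)$ consists of a permutation $\sigma\in\S_k$, called its {\em matching}, and paths $P_i\in\P_{A_i\to B_{\sigma(i)}}$ for $1\le i\le k$.

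A {\em run} of $P_i$ and $P_j$ is a maximal sequence of consecutive common vertices. The path that arrives at the run with an $E$ is {\em higher on entry}, and the path that leaves it with an $N$ is {\em higher on exit}. A run containing no endpoint of the paths is a {\em crossing} if these are different paths. This agrees with the definition in~\cite{E1}. Let $\chi(\bP)$ be the number of crossings in a tuple $\bP$, summed over all pairs $i<j$.

A run can contain an endpoint only if the two paths share that endpoint. In that case we use the labels to break the tie. At a common starting point, the path $P_i$ with smaller $i$ is higher on entry. At a common ending point, the path with smaller $\sigma(i)$ is higher on exit. Let $\bar\chi(\bP)$ count all the runs, including these, in which the higher path changes. Thus $\bar\chi=\chi$ if the $A_i$ are distinct and the $B_i$ are distinct. A pair $i<j$ contributes an odd number to $\bar\chi$ exactly when it is an {\em inversion} of $\sigma$, that is, when $\sigma(i)>\sigma(j)$. Hence
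\begin{equation}\label{eq:parity}
(-1)^{\bar\chi(\bP)}=\sgn\sigma.
\end{equation}

We write $\inv\sigma$ for the number of inversions, and $[k]_t!=\sum_{\sigma\in\S_k}t^{\inv\sigma}$. The $q$-binomial coefficient $\qbin{n}{m}$ is zero unless $0\le m\le n$. In exponents, $\binom m2=m(m-1)/2$ for all $m\in\Z$.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:ingredients} introduces a multilinear form, which is used in Section~\ref{sec:free-proofs} to prove the formulas. Section~\ref{sec:fixed-proofs} deals with prescribed matchings. Section~\ref{sec:connections} recovers the earlier results, and Section~\ref{sec:further} lists what remains open.

\section{Main results}\label{sec:main}

\subsection{Tuples with a free matching}\label{sec:free}

For $A=(x,y)$ and $B=(u,v)$, let
$$F_{A,B}(z)=\prod_{x<c\le u}(1+\alpha_cz)\prod_{y\le d<v}(1+\beta_d/z)$$
if $A\le B$, and let $F_{A,B}(z)=0$ otherwise. This is the generating function of the two-rowed arrays used in~\cite{Krat-maj,Krat-turns,E2}. For $\sigma\in\S_k$, let
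$$S_\sigma=\prod_{\substack{i<j\\ \sigma(i)>\sigma(j)}}\frac{tz_j-z_i}{z_j-tz_i}.$$
Such fractions are always expanded as power series in $t$, with Laurent polynomials in the $z_i$ as coefficients. We write $\CT$ for the constant term in the variables $z_i$.

\begin{theorem}\label{thm:main}
For all $k\ge1$, all $A_1\preceq\dots\preceq A_k$ and all $B_1\preceq\dots\preceq B_k$,
\begin{equation}\label{eq:main}
\sum_{\bP}t^{\bar\chi(\bP)}w(\bP)=\sum_{\sigma\in\S_k}\CT\ S_\sigma\prod_{i=1}^kF_{A_i,B_{\sigma(i)}}(z_i),
\end{equation}
where $\bP$ ranges over the families from $\bA$ to $\bB$.
\end{theorem}

The summand indexed by $\sigma$ on the right does not, in general, count the families with matching $\sigma$. Only the totals agree.

To obtain $q$-binomial coefficients, write $S_\sigma=\sum_{\mathbf m\in\Z^k}\kappa_\sigma(\mathbf m)z_1^{m_1}\cdots z_k^{m_k}$. The polynomials $\kappa_\sigma(\mathbf m)\in\Z[t]$ do not depend on the endpoints, and they can be read from
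\begin{equation}\label{eq:expand}
\frac{tz_j-z_i}{z_j-tz_i}=\sum_{n\ge0}\left(t^{n+1}(z_i/z_j)^n-t^n(z_i/z_j)^{n+1}\right).
\end{equation}
Let $f_m(A,B)=0$ unless $A\le B$, in which case
\begin{equation}\label{eq:f}
f_m(A,B)=q^{\binom m2-mx}\sum_{n\ge0}s^nq^{n(n+m)}\qbin{u-x}{n}\qbin{v-y}{n+m}.
\end{equation}
For $s=1$, the $q$-Vandermonde identity reduces this to
\begin{equation}\label{eq:f1}
q^{\binom m2-mx}\qbin{u-x+v-y}{u-x+m}.
\end{equation}

\begin{corollary}\label{cor:maj}
If $x_i+y_i$ does not depend on $i$, or if $q=1$, then
$$\sum_{\bP}t^{\bar\chi(\bP)}s^{\des(\bP)}q^{\maj(\bP)}=\sum_{\sigma\in\S_k}\sum_{\mathbf m\in\Z^k}\kappa_\sigma(\mathbf m)\prod_{i=1}^kf_{m_i}(A_i,B_{\sigma(i)}).$$
\end{corollary}

The condition on $x_i+y_i$ is the one imposed in~\cite{Krat-maj,E1,E2}. When all the paths share an endpoint, the sum over $\sigma$ becomes a product and the tie-breaking rule can be removed.

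\begin{theorem}\label{thm:common}
Let $A,B\in\Z^2$. If $B_1\prec\dots\prec B_k$, then
\begin{equation}\label{eq:commonA}
\sum_{P_i\in\P_{A\to B_i}}t^{\chi(\bP)}w(\bP)=\CT\prod_{i<j}\frac{z_i-z_j}{z_i-tz_j}\prod_{i=1}^kF_{A,B_i}(z_i).
\end{equation}
If $A_1\prec\dots\prec A_k$, then
\begin{equation}\label{eq:commonB}
\sum_{P_i\in\P_{A_i\to B}}t^{\chi(\bP)}w(\bP)=\CT\prod_{i<j}\frac{z_j-z_i}{z_j-tz_i}\prod_{i=1}^kF_{A_i,B}(z_i).
\end{equation}
Finally, if $\bP$ ranges over the $k$-element multisets of paths in $\P_{A\to B}$, and $n_1,n_2,\dots$ are the multiplicities in $\bP$, then
\begin{equation}\label{eq:commonAB}
\sum_{\bP}\frac{[k]_t!}{[n_1]_t!\,[n_2]_t!\cdots}\,t^{\chi(\bP)}w(\bP)=\CT\prod_{i<j}\frac{z_j-z_i}{z_j-tz_i}\prod_{i=1}^kF_{A,B}(z_i).
\end{equation}
\end{theorem}

For the major index, Equation~\eqref{eq:commonB} can be written without signs, in terms of Schur polynomials and the Kostka--Foulkes polynomials $K_{\mu\lambda}(t)$.

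\begin{corollary}\label{cor:KF}
Let $n\ge\lambda_1>\dots>\lambda_k\ge0$. Consider the $k$-tuples of $n$-step paths ending at the origin in which $P_i$ has $\lambda_i$ steps $E$. Summing over these tuples,
$$\sum_{\bP}t^{\chi(\bP)}q^{\maj(\bP)}=q^{-\sum_i\binom{\lambda_i}{2}}\sum_\mu K_{\mu\lambda}(t)\,s_{\mu'}(1,q,\dots,q^{n-1}).$$
\end{corollary}

For example, take $n=4$ and $\lambda=(3,2,1)$. At $q=1$, the $96$ triples are counted by $64+26t+6t^2$. For general $q$, the coefficient of $t^2$ is $q^3\qbin42$. It comes from $P_1=EEEN$ and $P_3=NNNE$, with $P_2$ arbitrary.

\subsection{Tuples with a prescribed matching}\label{sec:fixed}

A power series is {\em D-finite} if, with respect to each variable, it satisfies a nonzero linear differential equation with polynomial coefficients. We call a function on $\NN^d$ {\em holonomic} if its generating function is D-finite. By work of Lipshitz~\cite{Lip}, holonomic functions are closed under
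\begin{itemize}
\item linear combinations and pointwise products;
\item integer affine substitutions in the arguments, the function being extended by zero;
\item restriction to a set defined by finitely many linear inequalities with integer coefficients;
\item summation over one argument, when the sums are finite.
\end{itemize}
Thus multiple sums of products of binomial coefficients are holonomic; see~\cite{BLS} for a study of such sums. This applies to all the formulas for pairs in~\cite[Thm.~2.3]{E1}.

Fix points $A_1\prec\dots\prec A_k$ in $\NN^2$ on a line of slope $-1$. For $B_1\prec\dots\prec B_k$, let $N_\sigma(\bB,r)$ be the number of families with matching $\sigma$ and exactly $r$ crossings. Set $N_\sigma(\bB,r)=0$ for all other $\bB$, so that $N_\sigma$ is a function on $\NN^{2k+1}$. For $\ell:\S_k\to\CC$, let $N_\ell=\sum_\sigma\ell(\sigma)N_\sigma$.

\begin{theorem}\label{thm:fixed}
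Let $k\ge3$. For any such choice of starting points, $N_\ell$ is holonomic if and only if $\ell(\sigma)$ depends only on $\sgn\sigma$. In particular, $N_\sigma$ is not holonomic for any $\sigma\in\S_k$.
\end{theorem}

By Equation~\eqref{eq:parity}, the holonomic combinations are exactly those that Theorem~\ref{thm:main} computes. Taking differences in $r$ shows that the number of families with a prescribed matching and {\em at least} $r$ crossings is not holonomic either.

\section{Proof ingredients: the form $L$ and the edge functions}\label{sec:ingredients}

Let $\mathcal R$ be the ring of rational functions of $z$, over the field $\mathbb Q(\alpha_c,\beta_d:c,d\in\Z)$, whose finite poles lie among the points $0$, $-1/\alpha_c$ and $-\beta_d$. For $g\in\mathcal R$, let $\langle g\rangle$ be the sum of the residues of $g(z)/z$ at $0$ and at the points $-1/\alpha_c$. If $g$ is a Laurent polynomial, this is its constant term. We set $\langle\prod_ig_i(z_i)\rangle=\prod_i\langle g_i\rangle$, and we extend this linearly and coefficientwise in $t$.

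Say that $g$ has {\em type $-$} if it vanishes at infinity and has no pole at any $-\beta_d$. Say that it has {\em type $+$} if it vanishes at $0$ and has no pole at any $-1/\alpha_c$. Then
\begin{equation}\label{eq:types}
\langle z^mg\rangle=0\quad\text{if $g$ has type $-$ and $m\le0$, or if $g$ has type $+$ and $m\ge0$.}
\end{equation}
In the first case we are adding all the finite residues of a function that is $O(z^{-2})$. In the second case there are no residues to add.

\begin{lemma}\label{lem:vanish}
Let $g_1,\dots,g_k\in\mathcal R$ and $\sigma\in\S_k$. Suppose that some nonempty set $J$ of indices satisfies one of these conditions:
\begin{enumerate}[(a)]
\item $g_i$ has type $-$ for all $i\in J$, and every inversion $i<j$ of $\sigma$ with $i\in J$ has $j\in J$;
\item $g_i$ has type $+$ for all $i\in J$, and every inversion $i<j$ of $\sigma$ with $j\in J$ has $i\in J$.
\end{enumerate}
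Then $\langle S_\sigma\prod_ig_i(z_i)\rangle=0$.
\end{lemma}

\begin{proof}
Each monomial $\prod_iz_i^{m_i}$ in $S_\sigma$ is a product of ratios $z_i/z_j$ with $i<j$ an inversion. In case (a), this gives $\sum_{i\in J}m_i\le0$, so $m_i\le0$ for some $i\in J$. In case (b), it gives $m_i\ge0$ for some $i\in J$. Now apply~\eqref{eq:types}.
\end{proof}

Define $G_C\in\mathcal R$ for $C\in\Z^2$ by $G_{(0,0)}=1$ and
$$G_{(u,v)}=(1+\alpha_uz)\,G_{(u-1,v)}=(1+\beta_{v-1}/z)\,G_{(u,v-1)}.$$
Then $G_B/G_A=F_{A,B}$ whenever $A\le B$. For fixed $\bA$, we consider the multilinear form
$$L(g_1,\dots,g_k)=\sum_{\sigma\in\S_k}\left\langle S_\sigma\prod_{i=1}^k\frac{g_{\sigma(i)}(z_i)}{G_{A_i}(z_i)}\right\rangle.$$
Its main property is an exchange rule, which will produce one factor $t$ for each crossing.

\begin{lemma}\label{lem:exchange}
For any $g\in\mathcal R$ and any two adjacent positions, $L(\dots,zg,g,\dots)=t\,L(\dots,g,zg,\dots)$.
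\end{lemma}

\begin{proof}
Let the positions be $p$ and $p+1$. Suppose that $\sigma(i)=p$ and $\sigma(j)=p+1$ with $i<j$, and let $\sigma'$ be obtained by exchanging these two values. The inversions of $\sigma'$ are those of $\sigma$ together with $i<j$. In the difference of the two sides, the terms of $\sigma$ and $\sigma'$ therefore add up to a multiple of
\[(z_i-tz_j)+\frac{tz_j-z_i}{z_j-tz_i}(z_j-tz_i)=0.\qedhere\]
\end{proof}

Next we attach a function $\phi_b$ to each edge $b$ of the lattice. For $C=(u,v)$, let $E_C$ and $N_C$ be the horizontal and vertical edges that end at $C$, and let $E^C$ and $N^C$ be those that start at $C$. Define
\begin{equation}\label{eq:in}
\phi_{E_C}=G_{(u-1,v)},\qquad \phi_{N_C}=\alpha_uz\,\phi_{E_C}.
\end{equation}
Applying this definition at $(u+1,v)$ and at $(u,v+1)$ gives
\begin{equation}\label{eq:out}
\phi_{E^C}=G_C=\phi_{E_C}+\phi_{N_C},\qquad \phi_{N^C}=\alpha_u\beta_v\,\phi_{E_C}+\phi_{N_C}.
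\end{equation}

The {\em level} of an edge is the value of $x-y$ at its midpoint. An {\em upper set} is a subset of $\Z^2$ closed under taking steps. An edge {\em enters} an upper set if it starts outside and ends inside. The edges of one level form a directed path, so at most one of them enters a given upper set. We order the entering edges by level.

Let $\Omega=\{C:A_i\le C\text{ for some }i\}$. This is an upper set, and each $A_i$ is a minimal element of it. The edges $a_i=N_{A_i}$ enter $\Omega$, and $a_1\le\dots\le a_k$.

\begin{lemma}\label{lem:boundary}
Let $b_1\le\dots\le b_k$ be edges entering $\Omega$. Then $L(\phi_{b_1},\dots,\phi_{b_k})=0$ unless $b_i=a_i$ for all $i$. In that case it equals $\sum_\sigma t^{\inv\sigma}$, summed over the permutations with $A_{\sigma(i)}=A_i$ for all $i$.
\end{lemma}

\begin{proof}
We claim that, for an edge $b$ entering $\Omega$, the function $\phi_b/G_{A_i}$ has type $-$ if $b<a_i$ and type $+$ if $b>a_i$. Let $b\ne a_i$ end at $(u,v)$. Since $A_i$ is minimal in $\Omega$ and $b$ starts outside $\Omega$, there are four possibilities:
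$$\begin{array}{l|ll}
&b<a_i&b>a_i\\ \hline
b\text{ horizontal}&u\le x_i,\ v\ge y_i\quad&u>x_i,\ v<y_i\\
b\text{ vertical}&u<x_i,\ v>y_i&u>x_i,\ v\le y_i
\end{array}$$
In each of them, the claim can be read from~\eqref{eq:in}.

Fix $\sigma$, and let $J=\{i:b_{\sigma(i)}<a_i\}$. If $i\in J$ and $i<j$ is an inversion, then $b_{\sigma(j)}\le b_{\sigma(i)}<a_i\le a_j$, so $j\in J$. By Lemma~\ref{lem:vanish}(a), the term of $\sigma$ vanishes unless $J$ is empty. Similarly, by part (b), it vanishes unless $\{i:b_{\sigma(i)}>a_i\}$ is empty. Thus a nonzero term has $b_{\sigma(i)}=a_i$ for all $i$. As both sequences are sorted, this forces $b_i=a_i$ and $A_{\sigma(i)}=A_i$.

Finally, $\phi_{a_i}/G_{A_i}=1-1/(1+\alpha_{x_i}z)$. By~\eqref{eq:types}, $\langle z^m\phi_{a_i}/G_{A_i}\rangle$ is $0$ for $m<0$ and $1$ for $m=0$. Every monomial of $S_\sigma$ has total degree $0$, so only the constant term of $S_\sigma$ contributes. By~\eqref{eq:expand}, this term is $t^{\inv\sigma}$.
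\end{proof}

\section{Proofs for tuples with a free matching}\label{sec:free-proofs}

We evaluate $L(G_{B_1},\dots,G_{B_k})$ in two ways: directly, and by growing the paths backwards one vertex at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some $B_j$ lies outside $\Omega$, both sides of~\eqref{eq:main} are zero. Assume that all the $B_j$ lie in $\Omega$.

\medskip\noindent{\bf The right-hand side.}
If $A_i\le B_{\sigma(i)}$ for all $i$, the term of $\sigma$ in $L(G_{B_1},\dots,G_{B_k})$ equals its term in~\eqref{eq:main}. Otherwise, one of the sets
$$J_-=\{i:u_{\sigma(i)}<x_i\},\qquad J_+=\{i:v_{\sigma(i)}<y_i\}$$
is nonempty. If $i\in J_-$, then $v_{\sigma(i)}>y_i$ by the minimality of $A_i$, so $G_{B_{\sigma(i)}}/G_{A_i}$ has type $-$. If moreover $i<j$ is an inversion, then $u_{\sigma(j)}\le u_{\sigma(i)}<x_i\le x_j$. Thus $J_-$ satisfies condition (a) of Lemma~\ref{lem:vanish}. In the same way, $J_+$ satisfies condition (b). The term of $\sigma$ is therefore zero, as it is in~\eqref{eq:main}.

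\medskip\noindent{\bf The left-hand side.}
Let $C_1,\dots,C_p$ be the points $C\in\Omega$ such that $C\le B_j$ for some $j$, listed by weakly decreasing coordinate sum. For $0\le n\le p$, the set $\Omega_n=\Omega\setminus\{C_{n+1},\dots,C_p\}$ is an upper set. Let $\mathcal Q_n$ consist of the tuples $\bQ=(Q_1,\dots,Q_k)$ in which $Q_j$ is a path whose first edge enters $\Omega_n$ and whose last edge is $E^{B_j}$.

If two paths of $\bQ$ pass through $C$, follow them from $C$ on. The one that takes an $N$ when they first separate is {\em higher at $C$}. If they never separate, the one with smaller index is higher. This is a lexicographic order, so it ranks all the paths through $C$ linearly. Let $\chi'(\bQ)$ count the instances where two paths arrive at a vertex along different edges, and the one arriving with an $N$ is higher there. We prove by induction on $n$ that
\begin{equation}\label{eq:sweep}
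L(G_{B_1},\dots,G_{B_k})=\sum_{\bQ\in\mathcal Q_n}t^{\chi'(\bQ)}w(\bQ)\,L(\phi_{b_1},\dots,\phi_{b_k}),
\end{equation}
where $b_1\le\dots\le b_k$ is the sorted list of the first edges of $\bQ$.

The only element of $\mathcal Q_0$ is $(E^{B_1},\dots,E^{B_k})$, so the case $n=0$ follows from~\eqref{eq:out}. Now let $n\ge1$ and $C=C_n=(u,v)$. The list of edges entering $\Omega_n$ is obtained from the list for $\Omega_{n-1}$ by replacing the consecutive edges $N^C<E^C$ with $E_C<N_C$. Accordingly, each element of $\mathcal Q_n$ arises in exactly one way from some $\bQ\in\mathcal Q_{n-1}$ by prepending $E_C$ or $N_C$ to every path that starts at $C$.

In the term of $\bQ$, the paths starting at $C$ account for a block of consecutive arguments of $L$: first some copies of $\phi_{N^C}$, then some copies of $\phi_{E^C}$. Assign these arguments to the paths from highest to lowest at $C$. This is consistent, because paths leaving with an $N$ are higher than paths leaving with an $E$.

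Expand each argument of the block using~\eqref{eq:out}. The resulting terms correspond to the choices of prepended edges, and each new valley contributes $\alpha_u\beta_v$. By~\eqref{eq:in} and Lemma~\ref{lem:exchange}, sorting the block produces one factor $t$ for each pair in which $\phi_{N_C}$ precedes $\phi_{E_C}$. These are the pairs whose higher path arrives with an $N$ and whose lower path arrives with an $E$. Their number is the increase in $\chi'$, which proves~\eqref{eq:sweep}.

Now take $n=p$. By Lemma~\ref{lem:boundary}, only the tuples $\bQ$ whose sorted first edges are $a_1,\dots,a_k$ contribute. Delete the first and last edge of each path. This does not change $w$, since the first edge is vertical and the last one is horizontal. To obtain a family $\bP$, it remains to distribute the labels $i$ among the paths at each starting point.

The number $\chi'(\bQ)$ counts the runs that contribute to $\bar\chi(\bP)$ and do not contain a starting point. The other contributing runs correspond to the pairs of paths with a common starting point in which the higher path gets the larger label. Summing over the labelings thus multiplies $t^{\chi'(\bQ)}$ by the factor in Lemma~\ref{lem:boundary}. Hence~\eqref{eq:sweep} equals the left-hand side of~\eqref{eq:main}.
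\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maj}]
Let $h=x_1+y_1$, and set $\alpha_c=sq^c$ and $\beta_d=q^{d-h}$. Under either hypothesis, $w(\bP)=s^{\des(\bP)}q^{\maj(\bP)}$. For $A=(x,y)\le B=(u,v)$, the $q$-binomial theorem gives
$$\CT z^mF_{A,B}(z)=\sum_{n\ge0}s^nq^{\binom{n+1}2+nx}\qbin{u-x}{n}\,q^{\binom{n+m}2+(n+m)(y-h)}\qbin{v-y}{n+m}.$$
This equals $f_m(A,B)$ if $y-h=-x$ or $q=1$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
The symmetrization of $\prod_{i<j}(z_i-tz_j)/(z_i-z_j)$ over $\S_k$ equals $[k]_t!$, by~\cite[III.(1.4)]{Mac}. Equivalently,
\begin{equation}\label{eq:sym}
\sum_{\sigma\in\S_k}S_\sigma=[k]_t!\prod_{i<j}\frac{z_j-z_i}{z_j-tz_i}.
\end{equation}
When all the $B_j$ equal $B$, the right-hand side of~\eqref{eq:main} is therefore $[k]_t!$ times that of~\eqref{eq:commonB} or~\eqref{eq:commonAB}. When all the $A_i$ equal $A$, rename $z_i$ as $z_{\sigma(i)}$ in the term of $\sigma$. This turns $S_\sigma$ into $S_{\sigma^{-1}}(1/z_1,\dots,1/z_k)$, and~\eqref{eq:sym} yields $[k]_t!$ times the right-hand side of~\eqref{eq:commonA}.

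We turn to the left-hand sides. Distinct paths with a common starting point are linearly ordered by which one is higher on exit from their initial run. The initial runs contribute to $\bar\chi$ the number of inversions of the labeling with respect to this order. The same holds for the final runs at a common ending point. Summing over the labelings gives a factor $[k]_t!$, which proves~\eqref{eq:commonA} and~\eqref{eq:commonB}.

For~\eqref{eq:commonAB}, fix a multiset. Distributing the starting labels among its distinct paths contributes $[k]_t!/\prod_i[n_i]_t!$, and so does distributing the ending labels. Matching the starting and ending labels of equal paths contributes $\prod_i[n_i]_t!$. The product of these factors is $[k]_t!$ times the stated weight.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KF}]
Use~\eqref{eq:commonB} with $B=(0,0)$, $A_i=(-\lambda_i,\lambda_i-n)$, and the above specialization with $s=1$. By~\eqref{eq:f1},
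$$\CT z^mF_{A_i,B}(z)=q^{-\binom{\lambda_i}2}e_{\lambda_i+m}(1,q,\dots,q^{n-1}),$$
where $e_m$ is an elementary symmetric polynomial. Thus $z_i/z_j$ acts as the raising operator $R_{ij}$ on the subscripts of $e_{\lambda_1}\cdots e_{\lambda_k}$. The result follows from the identity
$$\prod_{i<j}\frac{1-R_{ij}}{1-tR_{ij}}\,e_\lambda=\sum_\mu K_{\mu\lambda}(t)\,s_{\mu'},$$
which is the image under the involution $\omega$ of the Schur expansion of the modified Hall--Littlewood function $Q'_\lambda$ \cite[III.5, Ex.~7, and III.6]{Mac}.
\end{proof}

\section{Proofs for tuples with a prescribed matching}\label{sec:fixed-proofs}

Most of the work concerns three paths. We derive a functional equation over the group algebra $\CC[\S_3]$, and we use it to show that the series counting triples with $r$ crossings, for $r=0,1,2,\dots$, span an infinite-dimensional space over the rational functions. The general case then follows by deleting paths. We write $\tau_1=(1\,2)$ and $\tau_2=(2\,3)$, and we extend $\ell$ linearly to the group algebra.

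\subsection{A functional equation for three paths}

Consider all triples of $n$-step paths in which $P_i$ starts at $A_i$, allowing the ending points to coincide. Rank the paths by the abscissas of their ending points. Two paths that end together are ranked as they were the last time they were apart. Let $\sigma(i)$ be the rank of $P_i$, and let $u_1\le u_2\le u_3$ be the final abscissas. Define
$$Q(X,Y)=\sum_{n\ge0}\sum_{\bP}\eps^nt^{\chi(\bP)}X^{u_2-u_1}Y^{u_3-u_2}\,\sigma.$$
There are $8^n$ triples, and $u_3-u_1\le n+x_3-x_1$. Hence the series converges absolutely and uniformly for $|\eps|\le1/20$, $|t|\le1$ and $|X|,|Y|\le2$.

Put $z_1=1/X$, $z_2=X/Y$ and $z_3=Y$. Then $z_1z_2z_3=1$, and $X^{u_2-u_1}Y^{u_3-u_2}=z_1^{u_1}z_2^{u_2}z_3^{u_3}$. Let
$$\Sigma=(1+z_1)(1+z_2)(1+z_3),\qquad \mu(z_1,z_2,z_3)=z_1^{x_1}z_2^{x_2}z_3^{x_3}.$$

\begin{lemma}\label{lem:kernel}
We have
\begin{equation}\label{eq:kernel}
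(1-\eps\Sigma)\,Q(X,Y)=\mu(z_1,z_2,z_3)-(z_1-t\tau_1z_2)\,U(z_3)-(z_2-t\tau_2z_3)\,V(z_1),
\end{equation}
where
$$U(z)=\eps(1+z)\,Q(0,z)+\eps tz\,\tau_2Q(0,0),\qquad V(z)=\eps(1+z)\,Q(1/z,0)+\eps t\,\tau_1Q(0,0).$$
\end{lemma}

\begin{proof}
Append a step to each path. Two paths change order exactly when they are at the same vertex, the one of smaller rank takes an $E$, and the other takes an $N$. This is also exactly when they complete a crossing.

Write $D_1=z_1-t\tau_1z_2$ and $D_2=z_2-t\tau_2z_3$. Summing over the eight choices of steps multiplies the term of a triple on the left by $\Sigma$ if $u_1<u_2<u_3$. The factor is $\Sigma-D_1(1+z_3)$ if $u_1=u_2<u_3$, and it is $\Sigma-D_2(1+z_1)$ if $u_1<u_2=u_3$. If $u_1=u_2=u_3$, it is
\begin{multline*}
1+z_3(1+t\tau_2+t^2\tau_2\tau_1)+z_2z_3(1+t\tau_1+t^2\tau_1\tau_2)+z_1z_2z_3\\
=\Sigma-D_1(1+z_3+t\tau_2z_3)-D_2(1+z_1+t\tau_1).
\end{multline*}
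Summing over all triples gives~\eqref{eq:kernel}.
\end{proof}

From now on, $\eps$ is a small positive number and $t$ is a formal variable. The {\em coefficients} of a series are the coefficients of the terms $t^r\sigma$. Those of $U(z)$ are analytic for $|z|<2$, and those of $V(z)$ are analytic for $|z|>1/2$.

For $\zeta$ in the disc $|\zeta-1|<1/2$, define $\xi$ and $\eta$ by
$$\xi\eta=\frac1\zeta,\qquad \xi+\eta=\rho(\zeta):=\frac1{\eps(1+\zeta)}-\frac{1+\zeta}{\zeta}.$$
For small $\eps$, we can take them to be analytic on the disc, with $|\xi|<1/2$ and $|\eta|>2$. Note that $1-\eps\Sigma$ vanishes when $(z_1,z_2,z_3)$ is any rearrangement of $(\xi,\eta,\zeta)$. Substituting three rearrangements that lie in the domain of convergence into~\eqref{eq:kernel}, we get
\begin{align*}
(\eta-t\tau_1\xi)\,U(\zeta)+(\xi-t\tau_2\zeta)\,V(\eta)&=\mu(\eta,\xi,\zeta),\\
(\eta-t\tau_1\zeta)\,U(\xi)+(\zeta-t\tau_2\xi)\,V(\eta)&=\mu(\eta,\zeta,\xi),\\
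(\zeta-t\tau_1\eta)\,U(\xi)+(\eta-t\tau_2\xi)\,V(\zeta)&=\mu(\zeta,\eta,\xi).
\end{align*}
Eliminate $V(\eta)$ and $U(\xi)$, and abbreviate $U=U(\zeta)$ and $V=V(\zeta)$. The result is
\begin{equation}\label{eq:UV}
U=HV+I,
\end{equation}
where
\begin{align*}
K_1&=(\eta-t\tau_1\zeta)(\zeta-t\tau_1\eta)^{-1},\qquad K_2=(\xi-t\tau_2\zeta)(\zeta-t\tau_2\xi)^{-1},\\
H&=-(\eta-t\tau_1\xi)^{-1}K_2K_1(\eta-t\tau_2\xi),\\
I&=(\eta-t\tau_1\xi)^{-1}\bigl(\mu(\eta,\xi,\zeta)-K_2\,\mu(\eta,\zeta,\xi)+K_2K_1\,\mu(\zeta,\eta,\xi)\bigr).
\end{align*}
The coefficients of $H$, $H^{-1}$ and $I$ lie in the ring $\mathcal L$ of Laurent polynomials in $\xi,\eta,\zeta$. A tilde will denote the exchange of $\xi$ and $\eta$.

\subsection{Analytic continuation}

The functions $\xi$ and $\eta$ branch at the roots of the quartic
$$\eps^2\zeta^2(1+\zeta)^2(\xi-\eta)^2=\bigl(\zeta-\eps(1+\zeta)^2\bigr)^2-4\eps^2\zeta(1+\zeta)^2.$$
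This polynomial is positive at $0$ and at $1$, and it is negative at the point of $(0,1)$ where $\zeta=\eps(1+\zeta)^2$. It is also palindromic. Hence it has two simple roots in $(0,1)$ and two in $(1,\infty)$. Let $\gamma_0$ be the loop that goes from $1$ along the real axis towards the nearest root on the left, circles it closely, and returns. Let $\gamma_\infty$ be the analogous loop on the right.

Continuation along either loop exchanges $\xi$ and $\eta$. In addition, $\gamma_0$ fixes $U$, and $\gamma_\infty$ fixes $V$. By~\eqref{eq:UV}, the $\mathcal L$-module generated by $1$ and the coefficients of $U$ is also generated by $1$ and the coefficients of $V$. So its elements can be continued along both loops, and they stay in the module. Explicitly, $\gamma_\infty$ takes $U$ to $\tilde HV+\tilde I$, and $\gamma_0$ takes $V$ to $\tilde H^{-1}(U-\tilde I)$.

Let $\delta$ be continuation along $\gamma_\infty$ followed by continuation along $\gamma_0$. This operator is injective and $\mathcal L$-linear, and it fixes $\mathcal L$. With $M=H\tilde H^{-1}$, we have $\delta U=M(U-\tilde I)+I$. It follows that the difference $W=\delta U-U$ satisfies
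\begin{equation}\label{eq:W}
W=H\bigl(\tilde H^{-1}(U-\tilde I)-V\bigr),\qquad \delta W=MW.
\end{equation}
The next two lemmas describe $M$ and $W$. Let
$$\Pi=\tfrac13(\tau_1-\tau_2)^2=1-\tfrac13(1+\tau_1\tau_2+\tau_2\tau_1)$$
be the central idempotent of the two-dimensional irreducible representation of $\S_3$.

\begin{lemma}\label{lem:M}
We have $(M-1)^2=\theta\,\Pi M$ for a series $\theta\in\mathcal L[[t]]$ of order exactly $2$ in $t$.
\end{lemma}

\begin{proof}
In the trivial and sign representations, $H$ acts as
$$-\frac{(\xi\mp t\zeta)(\eta\mp t\zeta)}{(\zeta\mp t\xi)(\zeta\mp t\eta)}.$$
These two values are symmetric in $\xi$ and $\eta$, so $M$ acts as $1$. In the two-dimensional representation, $a-b\tau_i$ has determinant $(a-b)(a+b)$. Thus $\det H$ is the product of the two values above, and $\det M=1$. The Cayley--Hamilton theorem gives the stated identity, with $\theta=\operatorname{tr}M-2$.

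Expanding to first order in $t$,
$$H=-\zeta^{-3}\left(1+t\Bigl(\frac\xi\eta-\frac\zeta\eta+\frac\eta\zeta\Bigr)\tau_1+t\Bigl(\frac\xi\zeta-\frac\zeta\xi-\frac\xi\eta\Bigr)\tau_2+O(t^2)\right).$$
Therefore $M=1+tc\,(\tau_1-\tau_2)+O(t^2)$, where $c=(\xi-\eta)(\eta-\zeta)(\zeta-\xi)\ne0$. It follows that $\theta=3c^2t^2+O(t^3)$.
\end{proof}

\begin{lemma}\label{lem:W}
Suppose that $\ell:\S_3\to\CC$ is not a function of the sign. Then $\ell(\Pi W)\ne0$ for all sufficiently small $\eps$.
\end{lemma}

\begin{proof}
Let $\ell'(\sigma)=\ell(\Pi\sigma)$. This is $\ell(\sigma)$ minus the mean of $\ell$ over the permutations with the same sign as $\sigma$. So $\ell'$ is nonzero, and it sums to zero over the even permutations and over the odd ones.

Fix $\zeta=5/4$ and let $\eps\to0$, so that $\eta\to\infty$ and $\xi=1/(\zeta\eta)$. Put $t=T/\eta$. All estimates below are coefficientwise in $T$. We have
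\begin{align*}
\tfrac\zeta\eta K_1&\to(1-\zeta^{-1}T\tau_1)^{-1},&\tfrac\zeta\xi K_2&\to1-\zeta^2T\tau_2,\\
\tfrac\zeta\xi\tilde K_1&\to1-\zeta^2T\tau_1,&\tfrac\zeta\eta\tilde K_2&\to(1-\zeta^{-1}T\tau_2)^{-1}.
\end{align*}
By~\eqref{eq:W}, $W=H(\xi-T\tau_2)^{-1}R$, where
$$R=-\tilde K_1^{-1}\mu(\xi,\zeta,\eta)+\tilde K_1^{-1}\tilde K_2^{-1}\bigl(\mu(\xi,\eta,\zeta)-(\xi-T\tau_1)U\bigr)+\mu(\zeta,\xi,\eta)-(\xi-T\tau_2)V.$$
The first term of $R$ has order $\eta^{x_3-x_1+1}$. The others are $O(\eta^{x_3-x_1})$, because $U$, $V$ and $\tilde K_1^{-1}\tilde K_2^{-1}$ are bounded. At $T=0$, both $H$ and $R$ are scalars, since a triple with no crossings has $\sigma=1$. Dividing $H$ and $R$ by these scalars, we find that $W$ is a nonzero scalar multiple of $H^*(1-\zeta\eta T\tau_2)^{-1}R^*$, where $H^*$ and $R^*$ have constant term $1$ and
$$H^*\to(1-\zeta^2T\tau_2)(1-\zeta^{-1}T\tau_1)^{-1},\qquad R^*\to(1-\zeta^2T\tau_1)^{-1}.$$
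The coefficients of $T^0$, $T^1$ and $T^2$ in this product are
$$1,\qquad (\zeta\eta-\zeta^2)\tau_2+(\zeta^{-1}+\zeta^2)\tau_1+o(1),\qquad \zeta^2\eta^2-\zeta^3\eta+\eta\,(\tau_1\tau_2+\zeta^3\tau_2\tau_1)+o(\eta).$$

Suppose that $\ell'(W)=0$ for a sequence of values $\eps\to0$. The first coefficient gives $\ell'(1)=0$. The second gives $\ell'(\tau_2)=0$, and then $\ell'(\tau_1)=0$. The third gives $\ell'(\tau_1\tau_2)+\zeta^3\ell'(\tau_2\tau_1)=0$. Since $\zeta^3\ne1$, these equations and the two vanishing sums force $\ell'=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:infinite}
Suppose that $\ell:\S_3\to\CC$ is not a function of the sign, and write $\ell(U)=\sum_rU_r(\zeta)t^r$. For all sufficiently small $\eps$, the functions $U_r$ span an infinite-dimensional space over $\CC(\zeta)$.
\end{lemma}

\begin{proof}
Let $\Delta=\delta-1$. By~\eqref{eq:W} and Lemma~\ref{lem:M}, for $j\ge1$ we have
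$$\Delta^{2j+1}U=(M-1)^{2j}W=\theta^j\,\Pi M^jW=\theta^j\delta^j(\Pi W).$$
Let $\nu$ be the order of $\ell(\Pi W)$ in $t$, which is finite by Lemma~\ref{lem:W}. Since $\delta$ is injective, $\Delta^{2j+1}\ell(U)$ has order exactly $2j+\nu$. In other words, $\Delta^{2j+1}$ annihilates $U_r$ for $r<2j+\nu$, but it does not annihilate $U_{2j+\nu}$. As $\Delta$ commutes with multiplication by polynomials in $\zeta$, the function $U_{2j+\nu}$ is not in the span of the previous ones over $\CC(\zeta)$.
\end{proof}

\subsection{From three paths to $k$ paths}

Say that $\bB$ is {\em $d$-separated} if $u_{i+1}-u_i\ge d$ and $v_i-v_{i+1}\ge d$ for all $i$. Say that $\ell$ is {\em tame} for $\bA$ if, for some $d\ge1$, the restriction of $N_\ell$ to $d$-separated tuples is holonomic. The same then holds for all larger $d$, so the tame functions form a vector space.

\begin{lemma}\label{lem:three}
For $k=3$, every tame function is a function of the sign.
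\end{lemma}

\begin{proof}
Let $\ell$ be tame with separation $d$, and let $Q_a(Y)$ be the coefficient of $X^a$ in $Q(X,Y)$. For $a,b\ge d$, the coefficient of $\eps^nY^bt^r$ in $\ell(Q_a)$ is $\sum_uN_\ell(\bB,r)$. Here $\bB$ consists of the points with abscissas $u$, $u+a$, $u+a+b$ and coordinate sum $x_1+y_1+n$, so it is $d$-separated. Hence $\ell(Q_d)$ and $\ell(Q_{d+1})$ become D-finite when their terms of degree less than $d$ in $Y$ are removed.

The differential equation in $t$ of a D-finite series gives a linear recurrence for its coefficients of $t^r$, with coefficients in $\CC[r,\eps,Y]$. For all but finitely many values of $\eps$, the leading coefficient of the recurrence is a nonzero polynomial in $Y$ for all large $r$. Fix a small $\eps>0$ with this property for both series. Call a series in $t$ {\em finite} if its coefficients span a finite-dimensional space over $\CC(Y)$. Then $\ell(Q_d)$ and $\ell(Q_{d+1})$ are finite.

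We have $\Sigma=(1+Y)(1/X+1+1/Y+X/Y)$. Extracting the coefficient of $X^a$ in~\eqref{eq:kernel} gives
$$Q_1\equiv\rho(Y)\,Q_0,\qquad Q_{a+1}\equiv\rho(Y)\,Q_a-Q_{a-1}/Y\quad(a\ge2),$$
where $\equiv$ is equality up to a series whose coefficients are rational in $Y$. Descending from $a=d$, we find that $\ell(Q_1)$ is finite, and then that $\ell(Q_0)$ is finite. Since $U(Y)\equiv\eps(1+Y)Q_0$, the series $\ell(U)$ is finite too. By Lemma~\ref{lem:infinite}, $\ell$ is a function of the sign.
\end{proof}

We identify the set $\{\sigma\in\S_k:\sigma(j)=i\}$ with $\S_{k-1}$ by deleting the position $j$ and the value $i$. This multiplies all signs by the same constant.

\begin{lemma}\label{lem:delete}
Let $k\ge4$, let $\ell$ be tame for $\bA$, and let $\bA'$ be obtained by deleting $A_j$.
\begin{enumerate}[(a)]
\item If $\ell(\sigma)=0$ whenever $\sigma^{-1}(1)<j$, then the restriction of $\ell$ to $\{\sigma(j)=1\}$ is tame for $\bA'$.
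\item If $\ell(\sigma)=0$ whenever $\sigma^{-1}(k)>j$, then the restriction of $\ell$ to $\{\sigma(j)=k\}$ is tame for $\bA'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reflection in the line $y=x$ exchanges the two statements, so we prove (a). Choose a separation $d>y_1$ for $\ell$, and let $p=x_j+d$. Let $N'(B_2,\dots,B_k,r)$ be the counting function associated with $\bA'$ and the restriction of $\ell$.

Suppose first that $(B_2,\dots,B_k)$ is $d$-separated and $u_2\ge p$. Let $B_1=(x_j,v_2+d)$, so that $\bB$ is $d$-separated. No path $P_i$ with $i>j$ can reach $B_1$, so only families with $\sigma(j)=1$ contribute to $N_\ell$. In these families $P_j$ is a vertical segment. It crosses each of $P_1,\dots,P_{j-1}$ exactly once, and it does not meet the other paths. Therefore
$$N'(B_2,\dots,B_k,r)=N_\ell(\bB,r+j-1),$$
and $N'$ is holonomic on this range.

It remains to reach the finitely many values $u_2=p-i$ with $1\le i\le p$. Regard $N'$ as a function of $B_2=(u,v)$. Removing the last step of the path that ends at $B_2$ gives
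$$N'(u-1,v)=N'(u,v)-N'(u,v-1),$$
provided that $u<u_3$ and $v-1>\max(v_3,y_1)$. If $(B_2,\dots,B_k)$ is $(d+p)$-separated, we may iterate this relation to obtain
$$N'(p-i,v_2)=\sum_{n=0}^i(-1)^n\binom in N'(p,v_2-n).$$
All the terms on the right belong to the range already treated. Thus $N'$ is holonomic on the $(d+p)$-separated tuples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Corollary~\ref{cor:maj} with $s=q=1$, together with~\eqref{eq:expand} and~\eqref{eq:f1}, expresses $\sum_\sigma N_\sigma$ through finite sums of products of binomial coefficients with affine arguments. So this function is holonomic. By~\eqref{eq:parity}, multiplying it by $(-1)^r$ gives $\sum_\sigma\sgn(\sigma)N_\sigma$. Hence $N_\ell$ is holonomic whenever $\ell$ is a function of the sign.

For the converse, we show by induction on $k$ that every tame $\ell$ is a function of the sign. The case $k=3$ is Lemma~\ref{lem:three}, so let $k\ge4$. By Lemma~\ref{lem:delete}(a) and induction, $\ell$ is a function of the sign on $\{\sigma(1)=1\}$. After subtracting a function of the sign on $\S_k$, we may assume that $\ell$ vanishes on $\{\sigma(1)=1\}$. We will show that $\ell=0$.

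Every restriction to which Lemma~\ref{lem:delete} applies is a function of the sign, by induction. Since $k\ge4$, the permutations with two prescribed values include both signs. So such a restriction is zero as soon as it vanishes when one more value is prescribed. We use this observation three times.

First apply part (b) for $j=k,k-1,\dots,2$ in turn. Each time, $\ell$ vanishes on $\{\sigma(j)=k,\ \sigma(1)=1\}$, and hence on $\{\sigma(j)=k\}$. Thus $\ell$ is supported on $\{\sigma(1)=k\}$. Next apply part (a) with $j=2$. As $\ell$ vanishes on $\{\sigma(2)=1,\ \sigma(k)=k\}$, it vanishes on $\{\sigma(2)=1\}$. Finally, apply part (b) with $j=1$. As $\ell$ vanishes on $\{\sigma(1)=k,\ \sigma(2)=1\}$, it vanishes on $\{\sigma(1)=k\}$. Therefore $\ell=0$.
\end{proof}

\section{Connections to pairs and to non-crossing paths}\label{sec:connections}

\subsection{Pairs of paths}

Let $k=2$ and $x_1+y_1=x_2+y_2$, and put $g_r=f_r(A_1,B_2)f_{-r}(A_2,B_1)$. For $s=1$, Equation~\eqref{eq:f1} gives
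$$g_r=q^{r(r+x_2-x_1)}\qbin{u_2-x_1+v_2-y_1}{u_2-x_1+r}\qbin{u_1-x_2+v_1-y_2}{u_1-x_2-r}$$
whenever $A_1\le B_2$ and $A_2\le B_1$. Suppose that $A_1\prec A_2$ and $B_1\prec B_2$. By Corollary~\ref{cor:maj} and~\eqref{eq:expand}, the pairs with exactly $r\ge1$ crossings are enumerated by $g_{r-1}-g_{r+1}$. Summing over $r,r+2,r+4,\dots$, we find that $g_{r-1}$ enumerates the pairs with at least $r$ crossings whose matching has sign $(-1)^r$.

If the paths share exactly one endpoint, Theorem~\ref{thm:common} gives $g_r-g_{r+1}$ for exactly $r$ crossings, and so $g_r$ for at least $r$. If they share both, let $p_r$ enumerate the unordered pairs of distinct paths with at least $r$ crossings. Equation~\eqref{eq:commonAB} gives $p_r+p_{r+1}=g_{r+1}$, so for $r\ge1$ the ordered pairs are enumerated by $2\sum_{j\ge1}(-1)^{j-1}g_{r+j}$. These are the formulas of \cite[Thm.~2.4]{E1} and of its refinement by descents in~\cite{E2}.

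\subsection{Non-crossing paths}

At $t=0$ we have $S_\sigma=\sgn(\sigma)\prod_iz_i^{\sigma(i)-i}$. Corollary~\ref{cor:maj} then says that the families with $\bar\chi=0$ are enumerated by
$$\det_{1\le i,j\le k}\bigl(f_{j-i}(A_i,B_j)\bigr).$$
Translating $P_i$ by $(i,-i)$ turns these families into non-intersecting ones, without changing $\des$ or $\maj$. The cases $s=1$ and $q=1$ are thus the non-crossing forms of the determinants in~\cite{Krat-maj} and~\cite{Krat-turns}. At $t=1$, every $S_\sigma$ equals $1$, and Theorem~\ref{thm:main} gives the permanent that counts all families.

\section{Further research}\label{sec:further}

The formulas for pairs have bijective proofs~\cite{E1,E2}, and it would be good to have one for Theorem~\ref{thm:main}. Corollary~\ref{cor:KF} is a natural first case, since both of its sides have nonnegative coefficients.

When all the paths share both endpoints, Equation~\eqref{eq:commonAB} weights each multiset by a $t$-multinomial coefficient. Counting ordered tuples by $\chi$ would require the ordinary multinomial coefficient instead. The conversion is possible for $k=2$, as shown above, but we do not know a formula for general $k$.

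Theorem~\ref{thm:main} allows the starting points to have different coordinate sums, but it weights a valley by its location only. In that situation it gives the major index with positions measured from a common line of slope $-1$. Measuring them from the start of each path makes the weight depend on the path, and our method does not cover this.

Finally, Theorem~\ref{thm:fixed} treats the number of crossings as a variable. It leaves room for explicit formulas with a prescribed matching and a small fixed number of crossings.

\end{document}
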